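\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Dev}{\mathbb{D}}
\newcommand{\SO}{{\rm SO}(d)}
\newcommand{\SL}{{\rm SL}(d)}
\newcommand{\GLp}{{\rm GL}_+(d)}
\newcommand{\Wel}{W_{\rm el}}
\newcommand{\Wpl}{W_{\rm pl}}
\newcommand{\Qel}{Q_{\rm el}}
\newcommand{\Qpl}{Q_{\rm pl}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\ee}{\mathbf{e}_1}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Diss}{\operatorname{Diss}}
\newcommand{\haz}{\widehat}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

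\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Rod plasticity as thin limit of finite plasticity]{Rod plasticity at
large rotations is the thin limit of unregularized finite plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive quasistatic bending theories for elastoplastic rods from
multiplicative finite plasticity. The energy contains no higher gradients
and may blow up under total compression. For fixed hardening the limit is an
inextensible bending-torsion model, also if interpenetration is forbidden.
For planar strips whose hardening modulus vanishes more slowly than the
thickness, the limit is an elastic--perfectly plastic elastica which admits
plastic hinges of finite angle.
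\end{abstract}

\maketitle

\section{Introduction}

A thin wire can be bent permanently through a large angle while its strains
stay small. The purpose of this paper is to derive the one-dimensional
evolution models for this situation from finite-strain elastoplasticity. We
work with a simple material, whose energy depends on the deformation
gradient and on the plastic strain only. Loads may be large and cyclic, and
the hardening may disappear in the limit.

In elasticity, the bending-torsion theory of rods was obtained as a
$\Gamma$-limit by {\sc Mora \& M\"uller} \cite{MM}, on the basis of the
rigidity estimate of {\sc Friesecke, James, \& M\"uller} \cite{FJM}. For
evolutions in finite plasticity the starting point is the linearization
theorem of {\sc Mielke \& Stefanelli} \cite{MS}, which follows the scheme of
\cite{MRS}. {\sc Davoli} \cite{Dav} adapted their argument to plates in the
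von K\'arm\'an regime and at lower energies, where rotations are
infinitesimal. The work closest to ours is that of {\sc Neukamm \& Richter}
\cite{NR}. They reached the bending regime for rods with hardening, starting
from a three-dimensional energy with strain-gradient terms.

For perfect plasticity \cite{DDM}, dimension reduction has been carried out
within linearized kinematics, see \cite{DM} for the evolution of plates and
\cite{PT} for a static theory of hinges in beams. The limit of vanishing
hardening is treated in \cite{BMR} at small strains and in \cite{GM} for a
one-dimensional finite-strain model. We know of no derivation of a perfectly
plastic bending theory with finite rotations.

Let us describe the results. For a rod of thickness $h$, with rescaled
deformation gradient $\nabla_h y$ and plastic strain $P$, the stored energy
and the dissipation are
$$
\frac1{h^2}\int_\Omega \Wel(\nabla_h y\,P^{-1})\dx
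+\frac{\delta_h}{h^2}\int_\Omega\Wpl(P)\dx,
\qquad \frac1h\int_\Omega D(P,\haz P)\dx ,
$$
where $\delta_h$ is the hardening modulus. Theorem \ref{thmA} treats the case
$\delta_h\to\delta>0$. Its limit is a rod model of the kind found in
\cite{NR}. What is new is that no regularization is used, and that the
deformations may be required to be injective. Theorem \ref{thmB} treats
planar strips with $h\ll\delta_h\ll1$. Here the curvature of the limit is a
measure, and its atoms are plastic hinges. No safe-load condition is
imposed, so that the evolution can be followed past plastic collapse. Both
theorems apply to approximate incremental minimizers, which always exist,
with no relation between time step and thickness.

The main task is to construct a \emph{mutual recovery sequence}: a given
state of bounded energy has to be bent further at a prescribed cost. On a
small set the deformation gradient may be huge or nearly singular, and there
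an arbitrarily small additive correction can make the energy infinite. The
key idea, which we take from \cite{MS}, is to perturb by \emph{composition}
and by \emph{matrix multiplication}. The change of energy on the small set
is then controlled by the energy itself, and on its complement quadratic
terms cancel.

In \cite{MS,Dav} a single map of the ambient space is composed with the
deformation. This is not possible here: the rod moves by an amount of order
one, it may intersect itself, and a competitor may have another knot type.
We use instead a different map for each segment of length about $h$. These
maps are transition maps between two tubes, the first of which is fitted to
the given deformation. They are glued along cross sections on which the
deformation is uniformly close to that tube. The multiplicative update of
the moving frame is in the spirit of the ansatz of \cite{NR}.

Our results have the following limits. One end of the rod is clamped and the
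other is free. In three dimensions $\Wel$ has to grow with some power larger
than $2$. The perfectly plastic limit is obtained in the plane only, where
rotations commute. Plates in the bending regime are not covered.

\section{Problem setup and results}

Let $d\in\{2,3\}$, $L>0$, and $\Omega:=(0,L)\times S$. The cross section
$S\subset\Rz^{d-1}$ is a bounded connected Lipschitz domain with $|S|=1$ and
barycenter $0$, so that $S=(-\frac12,\frac12)$ if $d=2$. We write
$x=(x_1,\bar x)$, identify $\bar x$ with $(0,\bar x)\in\Rz^d$, and set
$\nabla_h y:=(\partial_1y\,|\,h^{-1}\bar\nabla y)$. The thickness $h$ runs
through a sequence tending to $0$. The first basis vector is $\ee$, and
$\Dev$ is the space of symmetric trace-free matrices.

The elastic density $\Wel:\Rz^{d\times d}\to[0,\infty]$ is of class $C^1$ on
$\GLp$ and infinite elsewhere. For all $F\in\GLp$ and $R\in\SO$ we require
\begin{subequations}\label{Wel}
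\begin{align}
&\Wel(RF)=\Wel(F),\label{frame}\\
&\Wel(F)\ge c\dist^2(F,\SO)+c\dist^r(F,\SO),\label{coerc}\\
&|F^\top\partial_F\Wel(F)|\le C(\Wel(F)+1),\label{Mandel}\\
&\Wel(I+A)=\Qel(A)+o(|A|^2)\quad\text{as }A\to0.\label{Taylor}
\end{align}
\end{subequations}
Here $c,C>0$, the exponent satisfies $r\ge2$ and $r>d-1$, and $\Qel$ is a
quadratic form. It follows that $\Qel(A)=\Qel(\sym A)\ge c|\sym A|^2$. An
example is $\Wel(F)=|F|^r+b_1(\det F)^{-s}-b_2$ with $s>0$ and with
$b_1,b_2$ chosen so that the minimum is $0$ and is attained at $I$.

Let $\KK\subset\SL$ be a compact neighborhood of $I$ in $\SL$. The hardening
density $\Wpl:\Rz^{d\times d}\to\Rz$ is locally Lipschitz and satisfies, for
a quadratic form $\Qpl$,
\begin{equation}\label{Wpl}
\Wpl(I+A)\ge c|A|^2,\qquad \Wpl(I+A)=\Qpl(A)+o(|A|^2)\ \text{ as }A\to0 .
\end{equation}
The dissipation potential $\RR$ is convex, positively $1$-homogeneous, finite
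on $\Dev$, infinite outside $\Dev$, and $\RR(A)\ge c|A|$. As in
\cite{Mie,MS}, the dissipation distance is
$$
D(P_0,P_1):=\inf\Big\{\int_0^1\RR(\dot PP^{-1})\ds\ \Big|\
P\text{ Lipschitz},\ P(0)=P_0,\ P(1)=P_1\Big\}.
$$
It obeys the triangle inequality. Since $\Dev$ generates the Lie algebra of
$\SL$, Chow's theorem shows that $D$ is finite and continuous on
$\SL\times\SL$. These are essentially the assumptions of \cite{MS}, with the
exponent $r$ added.

The state space $\QQ_h$ consists of all pairs
$q=(y,z)\in H^1(\Omega;\Rz^d)\times L^2(\Omega;\Rz^{d\times d})$ such that
$y(0,\bar x)=h\bar x$ and $P:=I+hz\in\KK$ almost everywhere. The undeformed
state is $q^0_h:=(x_1\ee+h\bar x,0)$. Given $\delta_h\in(0,1]$ and a loading
$$
\ell\in W^{1,1}\big(0,T;H^1(\Omega;\Rz^d)'\big),\qquad \ell(0)=0,
$$
we define
\begin{align*}
\WW_h(q)&:=\frac1{h^2}\int_\Omega\Wel(\nabla_hy\,P^{-1})\dx
+\frac{\delta_h}{h^2}\int_\Omega\Wpl(P)\dx,\\
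\EE_h(t,q)&:=\WW_h(q)-\lan\ell(t),y\ran,\qquad
\DD_h(q,\haz q):=\frac1h\int_\Omega D(P,\haz P)\dx .
\end{align*}
The total dissipation $\Diss_h(q;t)$ is the supremum of
$\sum_i\DD_h(q(\tau_{i-1}),q(\tau_i))$ over all partitions of $[0,t]$.

\begin{definition}[Solutions]\label{def}
Let $\alpha\ge0$. A trajectory $q:[0,T]\to\QQ_h$ is an
\emph{$\alpha$-solution} if $q(0)=q_h^0$, the function $\lan\dot\ell,y\ran$
is integrable, and, for all $t\in[0,T]$,
\begin{align}
&\EE_h(t,q(t))\le\EE_h(t,\haz q)+\DD_h(q(t),\haz q)+\alpha
\quad\text{for all }\haz q\in\QQ_h,\label{S}\\
&\EE_h(t,q(t))+\Diss_h(q;t)\le\alpha-\int_0^t\lan\dot\ell,y\ran\ds.\label{E}
\end{align}
It is an \emph{energetic solution} if $\alpha=0$ and \eqref{E} is an equality.
\end{definition}

We now introduce two limit systems $(\QQ_0,\EE_0,\DD_0)$. In both, a state
$q$ determines a frame $R:(0,L)\to\SO$, and
$$
y_R(x):=\int_0^{x_1}R\ee\ds,\qquad \EE_0(t,q):=\WW_0(q)-\lan\ell(t),y_R\ran .
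$$
Definition \ref{def} applies to them as well, with $y=y_R$ and with the
straight rod without strain as initial state.

\emph{The rod with hardening $\delta>0$.} For a skew-symmetric field
$K\in L^2(0,L)$, for $g\in L^2(0,L;\Rz^d)$, and for
$\beta\in L^2(0,L;H^1(S;\Rz^d))$, let
$$
\GG(K,g,\beta):=\big(K\bar x+g\,\big|\,\bar\nabla\beta\big).
$$
States are pairs $q=(R,z)\in H^1(0,L;\SO)\times L^2(\Omega;\Dev)$ with
$R(0)=I$, and
\begin{align*}
\WW_0(q)&:=\inf_{g,\beta}\int_\Omega\Qel\big(\GG(R^\top R',g,\beta)-z\big)\dx
+\delta\int_\Omega\Qpl(z)\dx,\\
\DD_0(q,\haz q)&:=\int_\Omega\RR(\haz z-z)\dx .
\end{align*}

\emph{The perfectly plastic elastica.} Let $d=2$. The uniaxial modulus and
yield stresses are
$$
Y:=2\min\{\Qel(A)\mid A_{11}=1\},\qquad
\sigma_\pm:=\min\{\RR(A)\mid A_{11}=\pm1\}.
$$
To allow for a hinge at the clamp we use the longer interval $J:=(-1,L)$ and
set $\Omega_*:=J\times S$. States are triples
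$q=(\theta,e,p)\in BV(J)\times L^2(\Omega_*)\times\MM(\Omega_*)$, where $\MM$
denotes finite signed measures. They vanish on $\{x_1<0\}$ and satisfy
\begin{equation}\label{kin}
e+p=(a-x_2\,\theta')\otimes{\rm d}x_2\quad\text{for some }a\in\MM(J).
\end{equation}
The frame $R$ is the rotation by the angle $\theta$, and
$$
\WW_0(q):=\frac Y2\int_\Omega e^2\dx,\qquad
\DD_0(q,\haz q):=\sigma_+(\haz p-p)^+(\Omega_*)+\sigma_-(\haz p-p)^-(\Omega_*).
$$
If $\sigma_\pm=\sigma$, the least dissipation needed to create a jump $\phi$
of $\theta$ is $\min_{a}\int_S\sigma|a-x_2\phi|\,{\rm d}x_2=\sigma|\phi|/4$.
This is the classical fully plastic moment times the hinge angle.

In both theorems, $q_h=(y_h,z_h)$ are $\alpha_h$-solutions with
$\alpha_h\to0$, and $z_h$ is extended by zero to $\Omega_*$.

\begin{theorem}[Rods with hardening]\label{thmA}
Let $d\in\{2,3\}$ and $\delta_h\to\delta>0$. There are a subsequence and an
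energetic solution $q=(R,z)$ of the rod with hardening such that, for all
$t\in[0,T]$, we have $z_h(t)\to z(t)$ strongly in $L^2$ and
\begin{equation}\label{conv}
\EE_h(t,q_h(t))\to\EE_0(t,q(t)),\qquad \Diss_h(q_h;t)\to\Diss_0(q;t).
\end{equation}
Along a further subsequence, which may depend on $t$,
\begin{equation}\label{convy}
\nabla_hy_h(t)\to R(t)\ \text{ in }L^2,\qquad y_h(t)\to y_{R(t)}\ \text{ in }H^1 .
\end{equation}
If $d=3$ and $r>3$, the same holds, with the same limit system, when $\QQ_h$
is restricted to deformations which are injective outside a null set.
\end{theorem}

\begin{theorem}[Vanishing hardening and plastic hinges]\label{thmB}
Let $d=2$, $\delta_h\to0$, and $\delta_h/h\to\infty$. There are a subsequence
and an energetic solution $q=(\theta,e,p)$ of the perfectly plastic elastica
such that, for all $t\in[0,T]$, we have $(z_h(t))_{11}\to p(t)$ weakly$^*$ in
$\MM(\Omega_*)$, the convergences \eqref{conv} hold, and the hardening energy
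of $q_h(t)$ tends to $0$. Along a further subsequence, which may depend on
$t$, also \eqref{convy} holds.
\end{theorem}

Time-dependent subsequences appear because the limit energies are not
convex, so that the plastic strain need not determine the shape of the rod.

The theorems cover exact energetic solutions, but their existence is not
needed. Take partitions $0=\tau_0<\dots<\tau_{n_h}=T$ whose diameters tend to
$0$, and tolerances $0<\lambda_h\to0$. Starting from $q^0_h$, choose
$q_h^i\in\QQ_h$ with
\begin{equation}\label{incr}
\EE_h(\tau_i,q_h^i)+\DD_h(q_h^{i-1},q_h^i)\le\frac{\lambda_h}{n_h}
+\inf_{\haz q\in\QQ_h}\big(\EE_h(\tau_i,\haz q)+\DD_h(q_h^{i-1},\haz q)\big).
\end{equation}

\begin{proposition}[Approximate incremental minimizers]\label{prop}
Such states exist, and their right-continuous piecewise constant interpolants
are $\alpha_h$-solutions with $\alpha_h\to0$. In particular, both limit
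systems have energetic solutions for every loading $\ell$ as above.
\end{proposition}

\section{Proofs}

We prove the two theorems together and refer to them as the cases $\delta>0$
and $\delta=0$. In both cases
$$
\eta_h:=(h/\delta_h)^{1/2}\to0,\qquad \eta_h\ge h^{1/2}.
$$
Subsections \ref{sec:co} and \ref{sec:li} give compactness and lower bounds.
The mutual recovery sequence is built in Subsection \ref{sec:mu} and is used
in Subsection \ref{sec:st} to prove stability of the limit.

Constants $c,C$ do not depend on $h$, the thickness is always taken small
enough, and subsequences are not relabeled. States are extended to
$\Omega_*$ by the undeformed state. A sequence $q_h\in\QQ_h$ is called
\emph{bounded} if $\WW_h(q_h)+\DD_h(q_h^0,q_h)\le C$.

\subsection{Energy coercivity and moving frames}\label{sec:co}

Since $\KK$ is compact, \eqref{coerc} and the boundary condition give
\begin{equation}\label{H1}
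\|y\|_{H^1}\le C\big(1+h\,\WW_h(q)^{1/2}\big)\quad\text{for all }q\in\QQ_h .
\end{equation}
For states of finite energy we define the elastic strain $E_h$ by the polar
decomposition
$$
\nabla_hy_h\,P_h^{-1}=U_h(I+hE_h),\qquad U_h\in\SO,\quad E_h=E_h^\top .
$$
Thus $h|E_h|=\dist(\nabla_hy_h\,P_h^{-1},\SO)$. We divide the rod at the
points $t_j:=jL/N$, where $N:=\lceil L/h\rceil$, so that
$h/2\le t_{j+1}-t_j\le h$. The next lemma adapts the construction of
\cite{MM}.

\begin{lemma}[Moving frames]\label{frames}
Let $q_h$ be bounded. There is $R_h\in C^1(\Rz;\SO)$, equal to $I$ on
$(-\infty,-h]$ and constant on $[L,\infty)$, with the following properties.
Define $K_h:=R_h^\top R_h'$, $\gamma_h:=\int_Sy_h\,{\rm d}\bar x$, and
$G_h,\beta_h,g_h$ by
$$
\nabla_hy_h=R_h(I+hG_h),\quad y_h=\gamma_h+hR_h\bar x+h^2R_h\beta_h,\quad
g_h:=\int_SG_h\ee\,{\rm d}\bar x .
$$
Then, on $\Omega_*$,
\begin{align}
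&\|E_h\|_{L^2}+\|z_h\|_{L^1}\le C,\qquad h\|K_h\|_{L^\infty}\le C\eta_h,\label{b1}\\
&\|z_h\|_{L^2}+\|G_h\|_{L^2}+\|K_h\|_{L^2}+\|\beta_h\|_{L^2(J;H^1(S))}
\le C\delta_h^{-1/2},\label{b2}\\
&G_h=\GG(K_h,g_h,\beta_h)+h(K_h\beta_h+\partial_1\beta_h)\otimes\ee,\label{id1}\\
&\|\sym G_h-E_h-\sym z_h\|_{L^1}\le C\eta_h^2 .\label{id2}
\end{align}
Moreover, $\nabla_hy_h-R_h\to0$ and $U_h-R_h\to0$ in $L^2$.
\end{lemma}

\begin{proof}
The bounds on $E_h$ and $z_h$ follow from \eqref{coerc}, \eqref{Wpl}, and
\eqref{D1}. As $hz_h$ is uniformly bounded, we have
\begin{equation}\label{U}
|\nabla_hy_h-U_h|\le Ch(|E_h|+|z_h|).
\end{equation}
For $-1\le j\le N-1$, let $m_j$ be the integral of
$\dist^2(\nabla_hy_h,\SO)$ over $(t_{j-1},t_{j+1})\times S$. By \eqref{U},
$\sum_jm_j\le Ch^2/\delta_h$.

We rescale $x_1$ by $h$ and apply the rigidity estimate
\cite[Thm.~3.1]{FJM}, whose constant is uniform over uniformly bi-Lipschitz
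equivalent domains. It gives $R^j\in\SO$, with $R^{-1}=I$ for the index
$j=-1$, such that
$$
\int_{(t_{j-1},t_{j+1})\times S}|\nabla_hy_h-R^j|^2\dx\le Cm_j .
$$
Hence $h|R^{j+1}-R^j|^2\le C(m_j+m_{j+1})$. Put $R^N:=R^{N-1}$. On
$[t_j,t_{j+1}]$ let $R_h$ join $R^j$ to $R^{j+1}$ along a shortest geodesic,
with speed at most $C|R^{j+1}-R^j|/h$ and with speed zero at the endpoints.
Extend $R_h$ by constants. The bounds on $K_h$ and $G_h$ follow.

Differentiating the definition of $\beta_h$ and using
$\gamma_h'=R_h(\ee+hg_h)$ gives \eqref{id1}. In particular,
$\bar\nabla\beta_h$ consists of the last $d-1$ columns of $G_h$. Since
$\beta_h$ has mean zero on each cross section, Poincar\'e's inequality
completes \eqref{b2}. Finally,
$$
(I+hG_h)^\top(I+hG_h)=(I+hz_h)^\top(I+hE_h)^2(I+hz_h)
$$
shows that $|\sym G_h-E_h-\sym z_h|\le Ch(|G_h|^2+|E_h|^2+|z_h|^2)$, whence
\eqref{id2}. The last assertion follows from \eqref{b2} and \eqref{U},
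because $h\delta_h^{-1/2}\to0$.
\end{proof}

\subsection{$\Gamma$-liminf inequalities}\label{sec:li}

We say that the plastic strains \emph{converge} if $z_h\wto z$ in $L^2$, in
the case $\delta>0$, or if $(z_h)_{11}\to p$ weakly$^*$ in $\MM(\Omega_*)$,
in the case $\delta=0$. Note that $\DD_0$ depends on the plastic strains only.

\begin{lemma}[Lower bound for the dissipation]\label{lidiss}
If $q_h$ and $\haz q_h$ are bounded and their plastic strains converge, then
$\liminf_h\DD_h(q_h,\haz q_h)$ is at least the value of $\DD_0$ at the limits.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a bounded measurable matrix field with
$\Sigma(x){:}A\le\RR(A)$ for all $x$ and $A$. By \eqref{D2} and \eqref{b2},
$$
\DD_h(q_h,\haz q_h)\ge\int_\Omega\Sigma{:}(\haz z_h-z_h)\dx-C_\Sigma\,\eta_h^2 .
$$
We pass to the limit and take the supremum over $\Sigma$. If $\delta>0$, all
such fields are used, and the supremum is $\int_\Omega\RR(\haz z-z)\dx$. If
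$\delta=0$, we use $\Sigma=\varphi\,\ee\otimes\ee$ with
$\varphi\in C_c(\Omega_*)$ and $-\sigma_-\le\varphi\le\sigma_+$.
\end{proof}

\begin{lemma}[Compactness and lower bound for the energy]\label{lien}
Let $q_h$ be bounded. Along a subsequence there is $q\in\QQ_0$ such that the
plastic strains converge to that of $q$, $R_h\to R$ in $L^2$, $y_h\to y_R$ in
$H^1$, and $E_h\wto E$ in $L^2$. Here
\begin{equation}\label{limE}
E=\sym\GG(R^\top R',g,\beta)-z\ \text{ for some }g,\beta\ \text{ if }\delta>0,
\qquad E_{11}=e\ \text{ if }\delta=0 .
\end{equation}
With all terms containing the factor $\delta$ omitted if $\delta=0$, we have
\begin{equation}\label{liminf}
\WW_0(q)\le\int_\Omega\big(\Qel(E)+\delta\Qpl(z)\big)\dx\le\liminf_{h\to0}\WW_h(q_h).
\end{equation}
The second inequality holds for the elastic part and the hardening part
separately.
\end{lemma}

\begin{proof}
By \eqref{b2}, $hK_h\beta_h\to0$ in $L^1$ and $h\beta_h\to0$ in $L^2$.

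If $\delta>0$, all quantities in \eqref{b2} have weak limits, and $R_h\to R$
uniformly, with $R(0)=I$ and $K_h\wto R^\top R'$. Lemma \ref{lidiss}, applied
to $q_h^0$ and $q_h$, shows that $z$ takes values in $\Dev$. Passing to the
limit in \eqref{id1} and \eqref{id2} in the sense of distributions gives
\eqref{limE}.

If $\delta=0$, let $\theta_h\in C^1(\Rz)$ be the angle of $R_h$, with
$\theta_h=0$ on $(-\infty,-h]$. By \eqref{id1} and \eqref{id2},
\begin{equation}\label{axial}
(E_h+z_h)_{11}=(g_h)_1-x_2\theta_h'+h\,\partial_1(\beta_h)_1+o(1)
\quad\text{in }L^1(\Omega_*).
\end{equation}
The left-hand side is bounded in $L^1$ by \eqref{b1}. So are $(G_h)_{11}$ and
its cross-sectional mean $(g_h)_1$. Multiplying \eqref{axial} by $x_2$ and
integrating over $S$, we find that
$$
\theta_h-12h\int_Sx_2(\beta_h)_1\,{\rm d}x_2
$$
has a derivative bounded in $L^1(J)$. This function vanishes for $x_1<-h$.
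Thus, along a subsequence, $\theta_h\to\theta\in BV(J)$ in $L^2$. The limit of
\eqref{axial} is \eqref{kin}, where $a$ is the weak$^*$ limit of $(g_h)_1$.
All limits vanish on $\{x_1<0\}$.

In both cases $\nabla_hy_h\to R$ in $L^2$, and hence $y_h\to y_R$ in $H^1$.
The first inequality in \eqref{liminf} follows from \eqref{limE}. For the
second one we introduce the sets
\begin{equation}\label{good}
\Omega_h^{\rm el}:=\{|E_h|\le h^{-3/4}\},\qquad
\Omega_h^{\rm pl}:=\{|z_h|\le h^{-3/4}\}.
\end{equation}
By Chebyshev's inequality,
\begin{equation}\label{bad}
|\Omega\setminus\Omega_h^{\rm el}|\le Ch^{3/2},\qquad
|\Omega\setminus\Omega_h^{\rm pl}|\le Ch^{3/2}/\delta_h\to0 .
\end{equation}
On $\Omega_h^{\rm el}$ we have $h^{-2}\Wel(I+hE_h)=\Qel(E_h)+o(1)|E_h|^2$
uniformly, and $1_{\Omega_h^{\rm el}}E_h\wto E$. Convexity of $\Qel$ gives the
claim for the elastic part. If $\delta>0$, the hardening part is treated in
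the same way on $\Omega_h^{\rm pl}$.
\end{proof}

\subsection{Mutual recovery sequence}\label{sec:mu}

Consider perturbations
\begin{equation}\label{pert}
\begin{gathered}
\tilde K\in C_c^\infty((0,L);\Rz^{d\times d}_{\rm skew}),\qquad
\tilde g\in C_c^\infty((0,L);\Rz^d),\\
\tilde\beta\in C_c^\infty((0,L)\times\Rz^{d-1};\Rz^d),\qquad
\tilde z\in C_c^\infty(\Omega;\Dev),
\end{gathered}
\end{equation}
and let $\tilde G:=\GG(\tilde K,\tilde g,\tilde\beta)$. Given a frame $R$, we
define the perturbed frame by
\begin{equation}\label{Rhat}
\haz R:=VR,\qquad V'=VR\tilde KR^\top,\quad V(0)=I .
\end{equation}
No derivative of $R$ appears here. If $R\in H^1$, then
$\haz R^\top\haz R'=R^\top R'+\tilde K$. If $d=2$, then $V$ is the rotation by
the angle $\int_0^{x_1}\tilde K_{21}\ds$.

\begin{lemma}[Mutual recovery sequence]\label{mutual}
Let $q_h$ be a bounded sequence which converges as in Lemma \ref{lien}. For
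every perturbation \eqref{pert} there are $\haz q_h\in\QQ_h$ such that
$\haz y_h\to y_{\haz R}$ in $H^1$ and
\begin{align}
&\limsup_{h\to0}\big(\WW_h(\haz q_h)-\WW_h(q_h)+\DD_h(q_h,\haz q_h)\big)\nonumber\\
&\quad\le\int_\Omega\Big(\Qel(E+\tilde G-\tilde z)-\Qel(E)
+\delta\Qpl(z+\tilde z)-\delta\Qpl(z)+\RR(\tilde z)\Big)\dx.\label{mrs}
\end{align}
If moreover $\delta>0$, $r>d$, and $y_{\haz R}$ is injective on $[0,L]$, then,
for small $h$, the equality $\haz y_h(x)=\haz y_h(x')$ implies
$y_h(x)=y_h(x')$.
\end{lemma}

\begin{proof}
Constants may now depend on the perturbation. Steps 1--3 construct
$\haz y_h$. Steps 4 and 5 follow the cancellation argument of \cite{MS}.

\emph{Step 1: Two tubes.} Let $w_h:=\gamma_h-\int_0^{x_1}R_h\ee\ds$ on $J$,
extended by constants to $\Rz$. Then
$\|w_h'\|_{L^2}=h\|g_h\|_{L^2}\le Ch^{1/2}\eta_h$. With a mollifier
$\varrho_h$ of radius $h$, the $C^1$ curve
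$c_h:=\int_0^{x_1}R_h\ee\ds+\varrho_h*w_h$ therefore satisfies
\begin{equation}\label{curve}
|c_h-\gamma_h|\le Ch\eta_h\ \text{ on }J,\qquad
|c_h'-R_h\ee|\le C\eta_h\ \text{ on }\Rz .
\end{equation}
Define $V_h$ and $\haz R_h=V_hR_h$ by \eqref{Rhat} with $R_h$ in place of
$R$. The maps $V_h$ are uniformly Lipschitz and converge uniformly to $V$.
Let $\haz c_h$ solve $\haz c_h'=V_hc_h'+h\haz R_h\tilde g$ with
$\haz c_h(0)=c_h(0)$. For $\xi=(\xi_1,\bar\xi)\in\Rz^d$ we set
\begin{align*}
X_h(\xi)&:=c_h(\xi_1)+hR_h(\xi_1)\bar\xi,\\
\haz X_h(\xi)&:=\haz c_h(\xi_1)+h\haz R_h(\xi_1)\bar\xi
+h^2\haz R_h(\xi_1)\tilde\beta(\xi).
\end{align*}
These $C^1$ maps coincide for $\xi_1$ below a fixed positive number.

Let $\bar\xi$ stay in a bounded set. By \eqref{b1} and \eqref{curve}, the
vector $b_h:=R_h^\top c_h'-\ee+hK_h\bar\xi$ is $O(\eta_h)$ uniformly. Using
$\haz R_h'=\haz R_h(K_h+\tilde K)$ and $h^2|K_h|\le Ch\eta_h$, we compute
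\begin{equation}\label{gradX}
\nabla_hX_h=R_h(I+b_h\otimes\ee),\qquad
\nabla_h\haz X_h=\haz R_h\big(I+b_h\otimes\ee+h\tilde G+O(h\eta_h)\big).
\end{equation}
The term $b_h$, which may be much larger than $h$, cancels in the quotient:
\begin{equation}\label{quot}
\nabla_h\haz X_h\,(\nabla_hX_h)^{-1}
=V_h\big(I+hR_h\tilde GR_h^\top+O(h\eta_h)\big).
\end{equation}

\emph{Step 2: Transition maps.} Fix $M$ with
$[0,2]\times\overline S\subset B_M(0)$. For $0\le j<N$ consider the map
$$
B_{8M}(0)\ni\zeta\mapsto
h^{-1}R_h(t_j)^\top\big(X_h(t_j+h\zeta_1,\bar\zeta)-c_h(t_j)\big).
$$
It fixes $0$, and its gradient is $I+O(\eta_h)$ by \eqref{b1} and
\eqref{gradX}. Hence it is a diffeomorphism onto a set containing
$B_{4M}(0)$, and it and its inverse are $\frac32$-Lipschitz. This provides a
local inverse $\Xi_j$ of $X_h$ on the ball
$\mathcal B_j:=B_{4Mh}(c_h(t_j))$.

Let $\Psi_j:=\haz X_h\circ\Xi_j$. Its gradient is given by \eqref{quot},
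evaluated at $\Xi_j$, and thus equals $V_h(t_j)+O(h)$. Consequently $\Psi_j$
differs on $\mathcal B_j$ by $O(h^2)$ from a rigid motion $\Lambda_j$ with
gradient $V_h(t_j)$. Take $\chi_j\in C_c^\infty(\mathcal B_j;[0,1])$ with
$\chi_j=1$ on $B_{2Mh}(c_h(t_j))$ and $|\nabla\chi_j|\le C/h$. Then
\begin{equation}\label{Phi}
\Phi_j:=\Lambda_j+\chi_j(\Psi_j-\Lambda_j)\in C^1(\Rz^d;\Rz^d),\qquad
\|\nabla\Phi_j-V_h(t_j)\|_{L^\infty(\Rz^d)}\le Ch .
\end{equation}

\emph{Step 3: Gluing along cross sections.} On each cell
$(t_j,t_{j+1})\times S$, estimates \eqref{b2} and \eqref{coerc} give
\begin{equation}\label{cell}
\frac1h\int_{t_j}^{t_{j+1}}\!\!\int_S|hG_h|^2\dx\le C\eta_h^2,\qquad
\frac1h\int_{t_j}^{t_{j+1}}\!\!\int_S|hG_h|^r\dx\le C .
\end{equation}
So we can choose $s_j\in(t_j,t_{j+1})$, for $0\le j<N$, such that the trace
of $h\beta_h$ on $\{s_j\}\times S$ belongs to $W^{1,r}(S)$, has mean zero, and
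has a gradient which is $O(\eta_h)$ in $L^2(S)$ and $O(1)$ in $L^r(S)$. Since
$r>d-1$, interpolation and Morrey's inequality yield
\begin{equation}\label{slice}
|h\beta_h|\le C\eta_h^{\vartheta}\quad\text{on }\{s_j\}\times S
\end{equation}
for some fixed $\vartheta\in(0,1]$.

Call a point $x$ \emph{regular} if
$|y_h(x)-X_h(x)|\le h\eta_h^{\vartheta/2}$. By \eqref{curve} we have
$|y_h-X_h|\le h(C\eta_h+|h\beta_h|)$. Therefore all points of the chosen
cross sections are regular. The set of irregular points has measure at most
$C\eta_h^{-\vartheta}\|h\beta_h\|_{L^2}^2\le Ch$.

Let $x$ be regular with $t_j\le x_1\le t_{j+2}$. By Step 2,
$y_h(x)\in B_{2Mh}(c_h(t_j))$, and $\xi(x):=\Xi_j(y_h(x))$ satisfies
\begin{equation}\label{xi}
h^{-1}|\xi_1(x)-x_1|+|\bar\xi(x)-\bar x|\le C\eta_h^{\vartheta/2}.
\end{equation}
As $X_h$ is injective on each chart, \eqref{xi} shows that $\xi(x)$ is the
same for all admissible $j$. Thus, independently of $j$,
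\begin{equation}\label{match}
\Phi_j(y_h(x))=\haz X_h(\xi(x)),\qquad y_h(x)=X_h(\xi(x)).
\end{equation}
With $s_N:=L$, we define
$$
\haz y_h:=y_h\ \text{ on }(0,s_0)\times S,\qquad
\haz y_h:=\Phi_j\circ y_h\ \text{ on }(s_j,s_{j+1})\times S .
$$
By \eqref{match} the traces agree on each cross section $\{s_j\}\times S$.
For $j=0$ we also use that $\haz X_h=X_h$ near the clamp. Hence
$\haz y_h\in H^1$, and it satisfies the boundary condition.

By the chain rule, we can write
\begin{equation}\label{mult}
\nabla_h\haz y_h=V_h^\#(I+hB_h)\nabla_hy_h,\qquad V_h^\#\in\SO,\quad
|V_h^\#-V_h|\le Ch,\quad |B_h|\le C .
\end{equation}
Indeed, at irregular points we take $V_h^\#=V_h(t_j)$ and use \eqref{Phi}. At
regular points we take $V_h^\#=V_h(\xi_1(x))$ and use \eqref{quot}. There,
\eqref{xi} and \eqref{b1} give $B_h=R_h\tilde GR_h^\top+o(1)$ uniformly. Since
$R_h$ and $U_h$ converge to $R$ in $L^2$, we conclude that
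\begin{equation}\label{Bconv}
\tilde G_h:=U_h^\top B_hU_h\to\tilde G\quad\text{boundedly in measure.}
\end{equation}
Moreover, \eqref{mult} gives $\nabla_h\haz y_h\to VR=\haz R$ in $L^2$, so that
$\haz y_h\to y_{\haz R}$ in $H^1$.

\emph{Step 4: Dissipation and hardening.} Let $\tilde z_h:=\tilde z$ where
$\exp(h\tilde z)P_h\in\KK$, and $\tilde z_h:=0$ elsewhere. We define
$\haz z_h$ by
$$
I+h\haz z_h=\haz P_h:=\exp(h\tilde z_h)P_h .
$$
Then $\haz q_h:=(\haz y_h,\haz z_h)\in\QQ_h$. Since $P_h\to I$ in measure,
$\tilde z_h\to\tilde z$ boundedly in measure. The path
$s\mapsto\exp(sh\tilde z_h)P_h$ shows that
\begin{equation}\label{s4a}
\DD_h(q_h,\haz q_h)\le\int_\Omega\RR(\tilde z)\dx .
\end{equation}
We have $|\haz P_h-P_h|\le Ch$. By the Lipschitz continuity of $\Wpl$ and
\eqref{bad}, the set $\Omega\setminus\Omega_h^{\rm pl}$ contributes at most
$C\delta_hh^{-1}|\Omega\setminus\Omega_h^{\rm pl}|\le Ch^{1/2}$ to the
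difference of the hardening energies.

On $\Omega_h^{\rm pl}$ we have $\haz z_h-z_h=\tilde z_h+O(h^{1/4})$, so that
$\zeta_h:=1_{\Omega_h^{\rm pl}}(\haz z_h-z_h)\to\tilde z$ in $L^2$. By
\eqref{Wpl} and the bound $\delta_h\|z_h\|_{L^2}^2\le C$, this set contributes
\begin{equation}\label{s4b}
\delta_h\int_\Omega\big(\Qpl(z_h+\zeta_h)-\Qpl(z_h)\big)\dx+o(1).
\end{equation}
The terms quadratic in $z_h$ cancel. If $\delta>0$, then \eqref{s4b} tends to
$\delta\int_\Omega(\Qpl(z+\tilde z)-\Qpl(z))\dx$. If $\delta=0$, it tends to
$0$, because $\delta_h\|z_h\|_{L^2}\to0$.

\emph{Step 5: Elastic energy.} By \eqref{mult} and frame indifference,
\begin{equation}\label{sandwich}
\Wel(\nabla_h\haz y_h\,\haz P_h^{-1})
=\Wel\big((I+h\tilde G_h)(I+hE_h)\exp(-h\tilde z_h)\big).
\end{equation}
Both outer factors are $I+O(h)$ uniformly. By Lemma \ref{key} and
\eqref{bad}, the set $\Omega\setminus\Omega_h^{\rm el}$ contributes to the
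difference of the elastic energies at most
$$
\frac Ch\int_{\Omega\setminus\Omega_h^{\rm el}}\big(\Wel(I+hE_h)+1\big)\dx
\le C(h+h^{1/2}).
$$
On $\Omega_h^{\rm el}$ the argument on the right of \eqref{sandwich} is
$I+h(E_h+\tilde E_h)$ with $\tilde E_h=\tilde G_h-\tilde z_h+O(h^{1/4})$. Put
$\tilde E_h:=0$ elsewhere. Then $\tilde E_h\to\tilde G-\tilde z$ in $L^2$ by
\eqref{Bconv}. By \eqref{Taylor}, the contribution of $\Omega_h^{\rm el}$ is
$$
\int_\Omega\big(\Qel(E_h+\tilde E_h)-\Qel(E_h)\big)\dx+o(1)
\ \to\ \int_\Omega\big(\Qel(E+\tilde G-\tilde z)-\Qel(E)\big)\dx .
$$
Together with \eqref{s4a} and \eqref{s4b}, this proves \eqref{mrs}.

\emph{Step 6: Injectivity.} Let $\delta>0$ and $r>d$. The function
$v_h:=h^2R_h\beta_h$ has mean zero on cross sections, and
$$
\nabla_hv_h=hR_h\big(G_h-(g_h+K_h\bar x)\otimes\ee\big).
$$
So $\nabla_hv_h$ obeys the bounds \eqref{cell}. We apply interpolation and
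Morrey's inequality to $v_h/h$ on each rescaled cell. After decreasing
$\vartheta$, this gives \eqref{slice} on all of $\Omega$. Hence every point is
regular, and by \eqref{match} it suffices to show that $\haz X_h$ is
injective on $[-h,L+h]\times\{|\bar\xi|\le2M\}$.

The frames $\haz R_h$ are equicontinuous, and
$\nabla_h\haz X_h=\haz R_h+O(\eta_h)$ by \eqref{gradX}. Thus there is
$\rho>0$, independent of $h$, such that $\haz X_h$ separates distinct points
with $|\xi_1-\xi_1'|\le\rho$. Since $\haz X_h$ converges uniformly to the
injective curve $y_{\haz R}$, it also separates the remaining pairs for small
$h$.
\end{proof}

\subsection{Stability of the limit}\label{sec:st}

\begin{lemma}[Limits of almost stable states]\label{stable}
Let $q_h$ be bounded, satisfy \eqref{S} at time $t$ with $\alpha=\alpha_h\to0$,
and converge to $q$ as in Lemma \ref{lien}. Then
\begin{equation}\label{S0}
\EE_0(t,q)\le\EE_0(t,\haz q)+\DD_0(q,\haz q)\quad\text{for all }\haz q\in\QQ_0 .
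\end{equation}
This also holds in the injective setting of Theorem \ref{thmA}.
\end{lemma}

\begin{proof}
We test \eqref{S} with the states $\haz q_h$ of Lemma \ref{mutual} and use the
first inequality in \eqref{liminf}. This gives
\begin{equation}\label{test}
\EE_0(t,q)\le\int_\Omega\Big(\Qel(E+\tilde G-\tilde z)
+\delta\Qpl(z+\tilde z)+\RR(\tilde z)\Big)\dx-\lan\ell(t),y_{\haz R}\ran .
\end{equation}
By density and continuity, \eqref{test} extends to all
$\tilde K,\tilde g\in L^2$, $\tilde\beta\in L^2(0,L;H^1(S))$, and
$\tilde z\in L^2(\Omega;\Dev)$.

\emph{The case $\delta>0$.} Given $\haz q=(\haz R,\haz z)$, take
$\tilde K:=\haz R^\top\haz R'-R^\top R'$ and $\tilde z:=\haz z-z$. In view of
\eqref{limE}, the infimum of \eqref{test} over $\tilde g$ and $\tilde\beta$ is
\eqref{S0}.

In the injective setting, the last assertion of Lemma \ref{mutual} makes
$\haz q_h$ admissible whenever $y_{\haz R}$ is injective. Injectivity of a
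regular curve on $[0,L]$ is an open condition in $C^1$. So the density
argument yields \eqref{S0} for all frames with injective centerline.

Such frames are dense in $H^1$. Indeed, first approximate $\haz R$ by a smooth
frame, defined on $[0,L+1]$. By general position in $\Rz^3$, its centerline
is a $C^2$-limit of smooth embedded curves. Parametrize these by arclength,
move them rigidly so that they start at $0$ with tangent $\ee$, and restrict
them to $[0,L]$. Finally, multiply the frame by the smallest rotation which
takes the old tangent to the new one. As $\EE_0(t,\cdot,\haz z)$ is continuous
in $H^1$, we obtain \eqref{S0} in general.

\emph{The case $\delta=0$.} The difference
$(\tilde\theta,\tilde e,\tilde p):=\haz q-q$ satisfies \eqref{kin} with some
measure $\tilde a$. Suppose first that $\tilde\theta'$ and $\tilde a$, and
hence $\tilde p$, are $L^2$ functions. Let $A_0$ be the symmetric minimizer
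in the definition of $Y$, and let $A_\pm\in\Dev$ be minimizers in the
definition of $\sigma_\pm$. We choose
$$
\tilde K_{21}:=\tilde\theta',\qquad\tilde g:=\tilde a\,\ee,\qquad
\tilde z:=\tilde p^{\,+}A_++\tilde p^{\,-}A_- .
$$
Then $(E+\tilde G-\tilde z)_{11}=e+\tilde e$ and
$\int_\Omega\RR(\tilde z)\dx=\DD_0(q,\haz q)$. The second column
$\partial_2\tilde\beta$ of $\tilde G$ is an arbitrary $L^2$ field. We select
it so that $\sym(E+\tilde G-\tilde z)=(e+\tilde e)A_0$. With these choices,
\eqref{test} is \eqref{S0}.

In general, we restrict $\tilde\theta',\tilde a,\tilde e,\tilde p$ to
$\{x_1<L-4\epsilon\}$, translate them by $2\epsilon$ to the right, and mollify
them in $x_1$ with radius $\epsilon$. This preserves \eqref{kin} and produces
a difference of the kind just treated. The dissipation does not increase, by
Jensen's inequality. As $\epsilon\to0$, the new elastic strains converge to
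$\tilde e$ and the new angles to $\tilde\theta$, both in $L^2$. So \eqref{S0}
follows in the limit.
\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec:main}

We follow \cite{MRS} and select the time-dependent subsequences as in
\cite{DFT}.

\emph{A priori bounds.} We test \eqref{S} with $q_h^0$. As $D$ is bounded on
$\KK\times\KK$, estimate \eqref{H1} gives
\begin{equation}\label{crude}
\WW_h(q_h(t))\le C/h,\qquad\|y_h(t)\|_{H^1}\le C .
\end{equation}
Then \eqref{E} yields $\WW_h(q_h(t))+\Diss_h(q_h;T)\le C$ for all $t$. Thus
$q_h(t)$ is a bounded sequence, and $z_h$ has uniformly bounded variation in
time with values in $L^1$, by \eqref{D1}. By Helly's theorem in the dual of
$C_0(\Omega_*)$ and by \eqref{b2}, we can fix a subsequence along which the
plastic strains converge for every $t$.

\emph{The limit trajectory.} Set $\dot\ell(t):=0$ where $\ell$ is not
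differentiable, and let
$$
\Theta(t):=\limsup_{h\to0}\big({-}\lan\dot\ell(t),y_h(t)\ran\big).
$$
By \eqref{crude}, $\Theta$ is integrable, and Fatou's lemma and \eqref{E} give
\begin{equation}\label{up}
\limsup_{h\to0}\big(\EE_h(t,q_h(t))+\Diss_h(q_h;t)\big)\le\int_0^t\Theta\ds .
\end{equation}
For each $t$ we take a further subsequence which realizes $\Theta(t)$ and
converges, as in Lemma \ref{lien}, to a state $q(t)$. Writing
$y(t):=y_{R(t)}$, we have \eqref{convy} and $\Theta=-\lan\dot\ell,y\ran$. The
state $q(0)$ is the straight rod without strain, and $q(t)$ is stable by
Lemma \ref{stable}.

\emph{Energy balance.} Lemma \ref{lidiss}, applied to each partition, gives
\begin{equation}\label{liD}
\Diss_0(q;t)\le\liminf_{h\to0}\Diss_h(q_h;t)
\end{equation}
along the fixed subsequence. With \eqref{liminf} and \eqref{up} we obtain
$$
\EE_0(t,q(t))+\Diss_0(q;t)\le\int_0^t\Theta\ds .
$$
Conversely, let $(\tau_i)$ be a partition of $[0,t]$. We test the stability of
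$q(\tau_{i-1})$ with $q(\tau_i)$ and sum over $i$, to get
$$
\EE_0(t,q(t))+\Diss_0(q;t)\ge
-\sum_i\Big\lan\int_{\tau_{i-1}}^{\tau_i}\dot\ell\ds,\,y(\tau_i)\Big\ran .
$$
Choose the partitions by Lemma \ref{riemann} for the pair
$(\dot\ell,\Theta)$. Since $y(\tau_i)$ is bounded in $H^1$, the right-hand
side differs by $o(1)$ from $\sum_i(\tau_i-\tau_{i-1})\Theta(\tau_i)$, which
tends to $\int_0^t\Theta\ds$. Hence $q$ is an energetic solution.

\emph{Improved convergences.} Fix $t$. Every subsequence of the fixed
subsequence has a further one along which $q_h(t)$ converges to some $q'$ as
in Lemma \ref{lien}. The states $q'$ and $q(t)$ are stable and have the same
plastic strain. Testing each with the other gives
$\EE_0(t,q')=\EE_0(t,q(t))$. Therefore
$\liminf_h\EE_h(t,q_h(t))\ge\EE_0(t,q(t))$ along the whole fixed subsequence.
Together with \eqref{up}, \eqref{liD}, and the energy balance, this proves
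\eqref{conv}.

In particular, $\WW_h(q_h(t))\to\WW_0(q')$ along each of the further
subsequences. By \eqref{liminf}, the elastic part and the hardening part then
converge separately. If $\delta=0$, the hardening part thus tends to $0$. If
$\delta>0$, we obtain from \eqref{Wpl} that
$$
\limsup_{h\to0}\Big(\int_{\Omega_h^{\rm pl}}\Qpl(z_h)\dx
+c\int_{\Omega\setminus\Omega_h^{\rm pl}}|z_h|^2\dx\Big)
\le\int_\Omega\Qpl(z)\dx .
$$
Since $1_{\Omega_h^{\rm pl}}z_h\wto z$ and $\Qpl$ is positive definite,
$z_h(t)\to z(t)$ strongly in $L^2$. \qed

\subsection{Proof of Proposition \ref{prop}}

The infimum in \eqref{incr} is finite by \eqref{H1}, so the states $q_h^i$
exist. Let $q_h$ be their interpolant. Comparing with $\haz q=q_h^{i-1}$ in
\eqref{incr} and summing gives \eqref{E} with $\alpha=\lambda_h$.

By the triangle inequality, $q_h^i$ satisfies \eqref{S} at time $\tau_i$ with
$\alpha=\lambda_h$. For $i=0$ this holds because $\ell(0)=0$. Hence
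\eqref{crude} holds for $q_h^i$. For $t\in[\tau_i,\tau_{i+1})$ it suffices to
check \eqref{S} for competitors with $\EE_h(t,\haz q)\le\EE_h(t,q_h^i)$. These
satisfy $\|\haz y\|_{H^1}\le C$ by \eqref{H1} and \eqref{crude}. So \eqref{S}
holds with
$$
\alpha_h:=\lambda_h+C\max_i\int_{\tau_i}^{\tau_{i+1}}\|\dot\ell\|\ds\to0 .
$$
The argument is unchanged in the injective setting. The last assertion follows
from Theorems \ref{thmA} and \ref{thmB}. \qed

\section{Appendix}

\subsection{Multiplicative perturbations}

The following is \cite[Lemma 4.1]{MS}, which builds on \cite{Ball}.

\begin{lemma}\label{key}
Under assumptions \eqref{Wel} there are $C,\rho>0$ such that
$$
|\Wel(A_1FA_2)-\Wel(F)|\le C\big(\Wel(F)+1\big)\big(|A_1-I|+|A_2-I|\big)
$$
for all $F\in\GLp$ and all $A_1,A_2\in B_\rho(I)$.
\end{lemma}

\subsection{Estimates on the dissipation distance}

\begin{lemma}
Let $P_0,P_1\in\KK$, and let $\Sigma$ satisfy $|\Sigma|\le m$ and
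$\Sigma{:}A\le\RR(A)$ for all $A$. Then
\begin{align}
|P_1-P_0|&\le C\,D(P_0,P_1),\label{D1}\\
\Sigma{:}(P_1-P_0)&\le D(P_0,P_1)+C_m\big(|P_0-I|^2+|P_1-I|^2\big).\label{D2}
\end{align}
\end{lemma}

\begin{proof}
Consider a path from $P_0$ to $P_1$, and let $A:=\dot PP^{-1}$ and
$l:=\int_0^1\RR(A)\ds$. Then $\int_0^1|A|\ds\le Cl$, and Gronwall's lemma
gives $|P(s)-P_0|\le Cle^{Cl}$. This proves \eqref{D1} if $D(P_0,P_1)<1$.
Otherwise \eqref{D1} follows from the boundedness of $\KK$.

Let $\rho:=|P_0-I|+|P_1-I|$. If $D(P_0,P_1)\ge m\rho$, then \eqref{D2} is
clear. Otherwise we may restrict to paths with $l\le m\rho$. Along these,
$|P(s)-I|\le C_m\rho$, and
$$
\Sigma{:}(P_1-P_0)=\int_0^1\Sigma{:}A\ds+\int_0^1\Sigma{:}\big(A(P-I)\big)\ds
\le l+C_m\rho^2 .
$$
Taking the infimum over the paths gives \eqref{D2}.
\end{proof}

\subsection{Riemann sums}

We have used the following result, see \cite[Lemma 4.12]{DFT}.

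\begin{lemma}\label{riemann}
Let $f$ be an everywhere defined, Bochner integrable function from $[0,t]$
into a Banach space. There is a sequence of partitions $(\tau_i)$ of $[0,t]$,
with diameters tending to $0$, along which
$$
\sum_i\Big\|(\tau_i-\tau_{i-1})f(\tau_i)-\int_{\tau_{i-1}}^{\tau_i}f\ds\Big\|\to0 .
$$
\end{lemma}

\end{document}
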